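\documentclass[preprint,10pt]{elsarticle}

\usepackage{amssymb,amsmath,amsthm,a4wide,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ques}[thm]{Question}
\newtheorem{exmp}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\renewcommand{\phi}{\varphi}
\newcommand{\lda}{\swarrow}
\newcommand{\rda}{\searrow}
\newcommand{\oto}{\nrightarrow}
\newcommand{\bv}{\bigvee}
\newcommand{\bw}{\bigwedge}
\newcommand{\nat}{\natural}
\newcommand{\CQ}{\mathcal{Q}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\CS}{\mathcal{S}}
\newcommand{\QMat}{\CQ\text{-}{\bf Mat}}
\newcommand{\BB}{{\bf B}}
\newcommand{\op}{{\rm op}}
\DeclareMathOperator{\br}{br}
\numberwithin{equation}{section}

\begin{document}

\begin{frontmatter}

\title{Minimal reducts and standard contexts of $\mathcal{Q}$-distributors}
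\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A finite formal context has an essentially unique minimal reduct, its standard context. We determine what becomes of this theorem over an arbitrary small quantaloid $\mathcal{Q}$. An invariant of $\mathcal{Q}$, called its breadth, is shown to be the supremum of the ratio between the numbers of objects in two minimal reducts of a finite $\mathcal{Q}$-distributor. For finite $\mathcal{Q}$ there is a dichotomy: a smallest reduct can be found in polynomial time if the breadth is at most two, and finding one is NP-hard otherwise. Minimal reducts are unique up to rescaling exactly when $\mathcal{Q}$ satisfies a Nakayama condition. Nevertheless, for every finite $\mathcal{Q}$ a standard context exists once idempotent matrices are split, and it is a complete invariant of the $\mathcal{Q}$-category of concepts. Finally, reducts are characterized through implications of Chu connections, which answers a question of Shen, Tao and Zhang.
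\end{abstract}

\end{frontmatter}

\tableofcontents

\section{Introduction}

Three questions about a finite formal context with values in a quantaloid $\CQ$ are treated here:
\begin{itemize} \setlength{\itemsep}{0pt}
\item how much its minimal reducts can differ from one another;
\item how hard it is to find a smallest reduct; and
\item whether its concepts have a canonical presentation.
\end{itemize}

For two truth values a single classical theorem answers all three. For a general $\CQ$ they come apart, and we explain below how each of them is settled by looking at ideals of monads.

\subsection{Reduction of formal contexts}

A formal context is a relation between a set of objects and a set of properties, and formal concept analysis \cite{GW} studies it through its concept lattice. An object is redundant if its row in the incidence table is an intersection of other rows, and dually for properties. Deleting redundant rows and columns from a finite context, in any order, always ends in the same table up to isomorphism, called the \emph{standard context}. Classical reduction is therefore easy, canonical and optimal at once.

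Shen, Tao and Zhang \cite{STZ} defined reducts for distributors between categories enriched in a small quantaloid $\CQ$, a setting that includes fuzzy contexts and tropical matrices. They proved that reducts arise by discarding reducible objects and, independently, reducible properties. This tells us how to recognize a reduct, but not how to find a small one, and here the classical picture breaks down.

The earlier results known to us concern particular structures of truth values. Kim and Roush \cite{KR} proved that all bases of a finitely generated max-min space have the same size, and Wagneur \cite{Wag} proved uniqueness up to scaling in the max-plus setting. Closest to our subject is the work of B\v{e}lohl\'avek and Kone\v{c}n\'y \cite{BK} on closure systems over residuated lattices. They showed that bases may have different sizes, but have equal size if the residuated lattice is a chain. For multi-adjoint concept lattices, Cornejo, Medina and Ram\'{\i}rez-Poussa \cite{CMR} described reducts by means of irreducible concepts. We know of no earlier necessary and sufficient condition on the truth values for equality of sizes, and of no classification of the complexity of reduction.

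\subsection{The breadth of a quantaloid}

We attach to every small quantaloid a number $\br(\CQ)\in\{1,2,\dots,\infty\}$, its \emph{breadth}. When $\CQ$ is finite, it is the largest number of idempotent ideals of a monad in $\CQ$ none of which lies below the join of the others. For a finite commutative integral quantale, it is the largest number of pairwise incomparable elements among the join-irreducibles of the lattice of idempotents.

The central result is that reduction over $\CQ$ is a covering problem with sets of size at most $\br(\CQ)$ (Theorem \ref{blocks}), and that every $k$-partite covering problem with $k\leq\br(\CQ)$ arises in this way (Theorem \ref{realization}). No finiteness, commutativity or integrality of $\CQ$ is needed. The following classification results (Theorems \ref{ratio}, \ref{unique} and \ref{dichotomy}).
\begin{itemize}
\item The numbers of objects in two minimal reducts differ by a factor of at most $\br(\CQ)$, and no smaller constant works. In particular, these numbers always agree if and only if $\br(\CQ)=1$.
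\item Minimal reducts are unique up to rescaling if and only if $\CQ$ satisfies a Nakayama condition.
\item For finite $\CQ$, a smallest reduct is found greedily if $\br(\CQ)=1$ and by maximum matching if $\br(\CQ)=2$. Finding one is NP-hard if $\br(\CQ)\geq 3$.
\end{itemize}
Thus the four-element Boolean algebra and interval-valued truth degrees are tractable, while the eight-element Boolean algebra is not. The same dichotomy holds for generating sets of vectors over any finite idempotent semiring (Corollary \ref{rowspaces}).

Describing reducts as transversals of a family of sets is the discernibility method of Skowron and Rauszer \cite{SR}, applied to concept lattices in \cite{ZWQ}. Our use of trace ideals and dense ideals is borrowed from ring theory. What is new is the exact bound on how often the sets of the family can overlap.

\subsection{Standard contexts and Chu connections}

The failure of uniqueness comes from insisting that the reduced context be a subcontext. Using the duality of \cite{STZ} between back diagonals and complete $\CQ$-categories, we show that for finite $\CQ$ every finite context has a standard context in the idempotent completion of the quantaloid of $\CQ$-matrices. Two contexts have isomorphic $\CQ$-categories of concepts exactly when their standard contexts are isomorphic (Theorem \ref{standard}).

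The paper \cite{STZ} closes by asking whether reducts can be characterized through certain implications of Chu connections. Theorem \ref{answer} shows that they can, provided the implications are formed for the underlying $\CQ$-matrix. An example shows that this proviso cannot be dropped from our criterion.

\section{The breadth of a quantaloid}

\subsection{Quantaloids and matrices}

A \emph{quantaloid} \cite{Ros} is a category whose hom-sets are complete lattices and whose composition preserves joins in each variable. A \emph{quantale} is a quantaloid with one object, and it is \emph{integral} if its identity is its top element. Implications are determined by
$$g\circ f\leq h\iff g\leq h\lda f\iff f\leq g\rda h,$$
and we use freely the identities
$$h\lda(g\circ f)=(h\lda f)\lda g,\qquad (g\rda h)\lda f=g\rda(h\lda f),\qquad h\lda\bv_i f_i=\bw_i(h\lda f_i).$$
Throughout, $\CQ$ is a small quantaloid in which some hom-set has at least two elements.

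A \emph{typed set} is a set $A$ in which each element $x$ has a type $|x|$, an object of $\CQ$. A \emph{$\CQ$-matrix} $\phi:A\oto B$ is a family of arrows $\phi(x,b):|x|\to|b|$. It is \emph{finite} if $A$ and $B$ are finite. Typed sets and $\CQ$-matrices form a quantaloid $\QMat$, ordered entrywise, with
\begin{gather*}
(\psi\circ\phi)(x,z)=\bv_y\psi(y,z)\circ\phi(x,y),\\
(\xi\lda\phi)(y,z)=\bw_x\xi(x,z)\lda\phi(x,y),\qquad(\psi\rda\xi)(x,y)=\bw_z\psi(y,z)\rda\xi(x,z).
\end{gather*}
For $\CQ$-categories and $\CQ$-distributors we follow the conventions of \cite{STZ}; see also \cite{Stu1}.

\subsection{Ideals and gaps}

A \emph{monad} in a quantaloid is an arrow $m:X\to X$ with $1_X\leq m$ and $m\circ m\leq m$. An \emph{ideal} of $m$ is an arrow $a\leq m$ with $m\circ a\circ m\leq a$. Ideals are closed under joins, nonempty meets and composition. They satisfy $m\circ a=a=a\circ m$ and $a\circ b\leq a\wedge b$.

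\begin{defn}
A \emph{gap} of a monad $m:X\to X$ is a pair of parallel arrows $u<v:X\to Z$ with $u\circ m=u$ and $v\circ m=v$. An ideal $a$ of $m$
\begin{itemize}
\item \emph{kills} the gap if $v\circ a\leq u$;
\item is \emph{faithful} on the gap if $(u\lda a)\wedge v=u$; that is, if $w\leq v$ and $w\circ a\leq u$ imply $w\leq u$.
\end{itemize}
\end{defn}

\begin{lem} \label{gaps}
Let $u<v$ be a gap of $m$.
\begin{itemize}
\item[\rm (1)] The ideals that kill the gap are closed under joins and under passing to smaller ideals. None of them is faithful on the gap.
\item[\rm (2)] The ideal $m$ is faithful on the gap. If $a$ and $b$ are faithful on it, then so is $a\circ b$.
\end{itemize}
\end{lem}

\begin{proof}
Only the last claim needs an argument. If $w\leq v$ and $w\circ a\circ b\leq u$, then $w\circ a\leq v$. Faithfulness of $b$ gives $w\circ a\leq u$, and faithfulness of $a$ gives $w\leq u$.
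\end{proof}

\begin{defn}
Ideals $a_1,\dots,a_k$ of a monad $m$ are \emph{independent} if for each $i$ there is a gap of $m$ on which $a_i$ is faithful and which is killed by every $a_l$ with $l\neq i$. The \emph{breadth} $\br(\CQ)$ is the supremum of the sizes of independent families of ideals, over all monads in $\CQ$.

We say that $\CQ$ satisfies the \emph{Nakayama condition} if, for each monad $m$, no ideal other than $m$ is faithful on any gap of $m$.
\end{defn}

Subfamilies of an independent family are independent. Since $1_X$ is faithful on every pair $u<v:X\to Z$, we have $\br(\CQ)\geq1$. The Nakayama condition implies $\br(\CQ)=1$: in an independent pair, each ideal is faithful on a gap and, as it kills another gap, differs from $m$.

\begin{prop} \label{idempotents}
Let $a_1,\dots,a_k$ be ideals of a monad $m$, and consider the condition
\begin{equation} \label{indep}
a_i\nleq\bv_{l\neq i}a_l\quad\text{for all}\ i.
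\end{equation}
\begin{itemize}
\item[\rm (1)] Independent ideals satisfy \eqref{indep}, and idempotent ideals satisfying \eqref{indep} are independent.
\item[\rm (2)] Suppose that $\CQ$ has finite hom-sets. Then $\br(\CQ)$ is the supremum of the sizes of families of idempotent ideals satisfying \eqref{indep}; in particular, $\br(\CQ)=\br(\CQ^{\op})$. The Nakayama condition holds if and only if no monad $m$ has an idempotent ideal other than $\bot$ and $m$.
\end{itemize}
\end{prop}

\begin{proof}
(1) The first claim follows from Lemma \ref{gaps}(1). For the second, fix $i$ and put
$$c=\bv_{l\neq i}a_l,\qquad u=(c\lda a_i)\wedge m,\qquad v=m.$$
From $m\circ a_i=a_i$ we get $u\circ m=u$, and $u<v$ because $a_i\nleq c$. Since $v\circ c=c\leq u$, each $a_l$ with $l\neq i$ kills this gap. Moreover $(u\lda a_i)\wedge v\leq(c\lda(a_i\circ a_i))\wedge m=u$, so $a_i$ is faithful on it.

(2) The powers of an ideal $a$ decrease, so they reach an idempotent ideal $a^{\omega}\leq a$. By Lemma \ref{gaps}, $a^{\omega}$ is faithful on every gap on which $a$ is faithful, and kills every gap that $a$ kills. Both claims now follow from (1), taking $k=1$ for the Nakayama condition.
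\end{proof}

\subsection{Examples}

\begin{exmp} \label{chains}
If the hom-lattices of $\CQ$ are chains, then $\br(\CQ)=1$ by \eqref{indep}. This covers all left-continuous t-norms, Lawvere's quantale and the completed max-plus semiring.

Among continuous t-norms, the Nakayama condition singles out the {\L}ukasiewicz t-norm up to isomorphism. There every $a<1$ is nilpotent, so it is faithful on no gap. An idempotent other than $0$ and $1$ is faithful on some gap. The only remaining case is the product t-norm \cite{KMP}, for which $\frac12$ is faithful on the gap $0<1$.
\end{exmp}

\begin{exmp}
In a finite commutative integral quantale the only monad is $1$, and every element is an ideal. The idempotents form a distributive lattice $D$ with multiplication as meet. Join-irreducibles of $D$ are join-prime, so $\br(\CQ)$ is the width of the poset of join-irreducibles of $D$. The Boolean algebra with $2^k$ elements has breadth $k$. The ideal lattice of a finite commutative local ring satisfies the Nakayama condition, although it need not be a chain.
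\end{exmp}

\begin{exmp} \label{intervals}
In the lattice $\{(p,q)\in[0,1]^2\mid p\leq q\}$ of interval-valued truth degrees, every finite join is the join of at most two of its terms. Hence any quantale structure on it has breadth at most $2$. For the componentwise minimum the breadth equals $2$, as the idempotents $(\frac12,\frac12)$ and $(0,1)$ show.
\end{exmp}

\begin{exmp}
The quantale of subsets of a finite group satisfies the Nakayama condition: its monads are the subgroups, and these have no nonempty proper ideals. The quantale of relations on an $n$-element set has breadth $n$. Indeed, an idempotent ideal of a finite preorder is generated by its diagonal pairs, and the identity relation has $n$ independent ideals.
\end{exmp}

\section{Minimal reducts}

\subsection{Reducts and spanning sets}

Let $\phi:A\oto B$ be a $\CQ$-matrix. We call the elements of $A$ \emph{objects}, those of $B$ \emph{properties}, and $\phi(x,-)$ the \emph{row} of $x$. A \emph{combination} of the rows in $Y\subseteq A$ is a family of the form
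$$\bw_{y\in Y}\phi(y,-)\lda q_y,$$
where the arrows $q_y:|y|\to X$ have a common codomain. A combination of combinations is again a combination. We say that $Y$ \emph{spans} if every row of $\phi$ is a combination of the rows in $Y$. Spanning sets of properties are defined dually, using the columns and $\rda$.

For a $\CQ$-distributor $\phi$, the complete $\CQ$-category $\CM\phi$ of concepts consists of the fixed points of its Isbell adjunction \cite{SZ}. It depends only on the underlying matrix of $\phi$ \cite[Lemma 3.4.3]{STZ}. It is isomorphic to the $\CQ$-category of all combinations of rows, in which tensors are given by $-\lda q$ and joins are pointwise meets.

A restriction $\phi_{A',B'}$ is a \emph{reduct} of $\phi$ if the comparison $\CQ$-functors between $\CM\phi$ and $\CM\phi_{A',B'}$ are isomorphisms \cite[Definition 4.1.2]{STZ}. We need only the following characterization.

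\begin{thm}[{\cite[Theorem 4.2.3]{STZ}}] \label{STZreduct}
The restriction $\phi_{A',B'}$ is a reduct of $\phi$ if and only if $A'$ is a spanning set of objects and $B'$ is a spanning set of properties.
\end{thm}

In \cite{STZ} the coefficients of a combination are required to form a presheaf. This makes no difference, because replacing a family of coefficients by the presheaf it generates does not change the combination.

It therefore suffices to treat matrices. A reduct is minimal, or smallest, exactly when both $A'$ and $B'$ are minimal, or of least size, among spanning sets. We state our results for objects; those for properties follow on replacing $\CQ$ by $\CQ^{\op}$.

\subsection{Blocks}

A \emph{block} of a finite matrix $\phi:A\oto B$ is the complement in $A$ of a maximal non-spanning set. Supersets of spanning sets span, so a set spans if and only if it meets every block. The aim of this subsection is the following theorem.

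\begin{thm} \label{blocks}
Each object of a finite $\CQ$-matrix lies in at most $\br(\CQ)$ blocks.
\end{thm}

To prepare the proof, we translate spanning into the language of ideals. The matrix
$$H=\phi\rda\phi:A\oto A$$
is a monad in $\QMat$, and $\phi\circ H=\phi=\phi\lda H$. Call an ideal $N$ of $H$ \emph{dense} if $\phi\lda N=\phi$. For $Y\subseteq A$, define the \emph{trace ideal} $P_Y$ of $H$ by
$$P_Y(x,z)=\bv_{y\in Y}H(y,z)\circ H(x,y).$$
Clearly $P_{Y\cup Y'}=P_Y\vee P_{Y'}$. We write $P_y$ for $P_{\{y\}}$.

\begin{lem} \label{dense}
\begin{itemize}
\item[\rm (1)] Composites of dense ideals are dense, and so is any ideal above a dense one.
\item[\rm (2)] The row of $x$ is a combination of the rows in $Y$ if and only if $(\phi\lda P_Y)(x,-)=\phi(x,-)$. In particular, $Y$ spans if and only if $P_Y$ is dense.
\end{itemize}
\end{lem}

\begin{proof}
(1) We have $\phi\lda(N'\circ N)=(\phi\lda N)\lda N'$. Also $\phi=\phi\lda H\leq\phi\lda N'\leq\phi\lda N$ whenever $N\leq N'\leq H$.

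(2) From $\phi\lda H=\phi$ one obtains
$$(\phi\lda P_Y)(x,-)=\bw_{y\in Y}\phi(y,-)\lda H(y,x)\geq\phi(x,-),$$
so the condition is sufficient. Conversely, if $\phi(x,-)=\bw_{y\in Y}\phi(y,-)\lda q_y$, then $q_y\leq H(y,x)$ for all $y$. This forces equality above.
\end{proof}

If $N$ is an ideal of $H$, then $N(y,y)$ is an ideal of the monad $H(y,y)$ in $\CQ$. The next lemma moves the problem from $\QMat$ to this single monad.

\begin{lem} \label{local}
Suppose that $Y$ does not span but $Y\cup\{y\}$ does. Then the monad $H(y,y)$ has a gap such that
\begin{itemize}
\item[\rm (1)] $P_Y(y,y)$ kills it, and
\item[\rm (2)] $N(y,y)$ is faithful on it, for every ideal $N$ of $H$ such that $P_Y\vee N$ is dense.
\end{itemize}
\end{lem}

\begin{proof}
The row of $y$ is not a combination of the rows in $Y$. By Lemma \ref{dense}(2), there is $b\in B$ with
$$u:=\phi(y,b)<(\phi\lda P_Y)(y,b)=:v.$$
Both $\phi$ and $\phi\lda P_Y$ are unchanged by composing with $H$ on the right, so $u<v$ is a gap of $H(y,y)$. Claim (1) follows from $(\phi\lda P_Y)\circ P_Y\leq\phi$.

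For (2), both $P_Y\vee N$ and $P_Y\vee P_y$ are dense, and
$$(P_Y\vee N)\circ(P_Y\vee P_y)\leq P_Y\vee(N\circ P_y).$$
Hence the ideal on the right is dense. Since $N\circ H=N$, for each $x\in A$ we have
$$(N\circ P_y)(x,y)=\bv_{z\in A}N(z,y)\circ H(y,z)\circ H(x,y)=N(y,y)\circ H(x,y).$$
Evaluating $\phi=(\phi\lda P_Y)\wedge(\phi\lda(N\circ P_y))$ at $(y,b)$ now gives
\begin{align*}
u&=v\wedge\bw_{x\in A}\phi(x,b)\lda(N(y,y)\circ H(x,y))\\
&=v\wedge\Big(\Big(\bw_{x\in A}\phi(x,b)\lda H(x,y)\Big)\lda N(y,y)\Big)\\
&=v\wedge(u\lda N(y,y)).&&(\phi\lda H=\phi)
\end{align*}
This says that $N(y,y)$ is faithful on the gap.
\end{proof}

\begin{proof}[Proof of Theorem \ref{blocks}]
Let $y$ lie in distinct blocks $E_1,\dots,E_k$. Put
$$Y_i=A\setminus E_i,\qquad N_i=H\wedge\bw_{l\neq i}P_{Y_l},\qquad a_i=N_i(y,y).$$
We show that the ideals $a_1,\dots,a_k$ of $H(y,y)$ are independent.

Fix $i$. By the maximality of $Y_i$, the set $Y_i\cup\{y\}$ spans, and so does $Y_i\cup Y_l$ for every $l\neq i$. Thus the composite, in any order, of the ideals $P_{Y_i}\vee P_{Y_l}$ $(l\neq i)$ is dense; for $k=1$ we read this composite as $H$. Expand it as a join of words. A word containing $P_{Y_i}$ lies below $P_{Y_i}$. The one remaining word contains every $P_{Y_l}$ with $l\neq i$, so it lies below $N_i$. Hence $P_{Y_i}\vee N_i$ is dense.

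Lemma \ref{local} yields a gap on which $a_i$ is faithful and which is killed by $P_{Y_i}(y,y)$. For $l\neq i$ we have $a_l\leq P_{Y_i}(y,y)$, so $a_l$ kills this gap as well.
\end{proof}

\subsection{Covering problems as reduction problems}

A \emph{$k$-partite covering problem} consists of disjoint nonempty finite sets $V_1,\dots,V_k$ of \emph{vertices} and a set $T\subseteq V_1\times\dots\times V_k$ such that every vertex occurs in some tuple of $T$. A \emph{cover} is a subset of $T$ in which every vertex still occurs.

\begin{thm} \label{realization}
Let $k$ be an integer with $1\leq k\leq\br(\CQ)$. For each $k$-partite covering problem $T$ there is a finite $\CQ$-matrix with objects $T\sqcup\{w\}$ whose spanning sets are exactly the sets $C\cup\{w\}$, where $C$ is a cover. Its properties are the vertices together with two further elements, and its entries come from a finite set of arrows that does not depend on $T$.
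\end{thm}

\begin{proof}
Choose independent ideals $a_1,\dots,a_k$ of a monad $m:X\to X$, with gaps $u_i<v_i:X\to Z_i$ such that
\begin{equation} \label{witness}
(u_i\lda a_i)\wedge v_i=u_i\qquad\text{and}\qquad v_i\leq u_i\lda a_l\quad(l\neq i).
\end{equation}
Give every object the type $X$ and every vertex in $V_i$ the type $Z_i$. Add properties $c$ of type $X$ and $d$ of type $Z_1$. Define $\phi$ by the table
\begin{equation} \label{table}
\begin{array}{c|ccc}
 & s\in V_i & c & d\\ \hline
x\in T & u_i\ \text{if}\ x_i=s,\quad v_i\ \text{otherwise} & m & u_1\\
w & v_i & m & u_1
\end{array}
\end{equation}
Every entry $p$ satisfies $p\circ m=p$, so $p\leq p\lda q$ whenever $q\leq m$.

{\bf Step 1.} If $C$ is a cover, then $C\cup\{w\}$ spans. Given $x\in T$, choose $y^1,\dots,y^k\in C$ such that $y^l$ has the same $l$-th coordinate as $x$. We claim that
$$\phi(x,-)=\phi(w,-)\wedge\bw_{l=1}^k\phi(y^l,-)\lda a_l.$$
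This is clear in the constant columns $c$ and $d$. In a column $s\in V_i$ we have $\phi(w,s)=v_i$, and by \eqref{witness} the terms with $l\neq i$ lie above $v_i$. So the right-hand side is $v_i\wedge(\phi(x,s)\lda a_i)$. This equals $u_i$ if $s=x_i$, and $v_i$ otherwise, as required.

{\bf Step 2.} If $Y$ spans, then $Y\cap T$ is a cover. Otherwise some $s\in V_i$ occurs in no tuple of $Y$. Choose $x\in T$ with $x_i=s$ and write $\phi(x,-)=\bw_{y\in Y}\phi(y,-)\lda q_y$. Column $c$ gives $m\circ q_y\leq m$, so $q_y\leq m$. Column $s$ then gives $u_i=\bw_{y\in Y}v_i\lda q_y\geq v_i$, a contradiction.

{\bf Step 3.} If $Y$ spans, then $w\in Y$. Otherwise $Y\subseteq T$ and $\phi(w,-)=\bw_{x\in Y}\phi(x,-)\lda q_x$. For each $x\in Y$, the column $x_1\in V_1$ gives $v_1\leq u_1\lda q_x$. Column $d$ then gives $u_1=\bw_{x\in Y}u_1\lda q_x\geq v_1$, again a contradiction.
\end{proof}

\subsection{Sizes and uniqueness of minimal reducts}

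\begin{thm} \label{ratio}
The breadth $\br(\CQ)$ is the supremum of the ratios $\#Y/\#Y'$, where $Y$ and $Y'$ range over the nonempty minimal spanning sets of a common finite $\CQ$-matrix. In particular, the following statements are equivalent:
\begin{itemize}
\item[\rm (i)] $\br(\CQ)=1$.
\item[\rm (ii)] For each finite $\CQ$-distributor, all minimal reducts have the same number of objects.
\item[\rm (iii)] For each finite $\CQ$-matrix, the blocks are pairwise disjoint.
\end{itemize}
\end{thm}

\begin{proof}
Let $Y$ be a minimal spanning set and $Y'$ any spanning set. Each $y\in Y$ lies in a block that contains no other element of $Y$, so there are at least $\#Y$ blocks. Each block meets $Y'$, so Theorem \ref{blocks} gives
\begin{equation} \label{steinitz}
\#Y\leq\br(\CQ)\cdot\#Y'.
\end{equation}

For the converse, Theorem \ref{realization} with $k=1$ shows that the supremum is at least $1$. Let $2\leq k\leq\br(\CQ)$ and $n\geq1$, and let each $V_i$ be a copy of $\{0,\dots,n\}$. Let $T$ consist of the $n+1$ constant tuples and the $kn$ tuples with exactly one nonzero coordinate. Each of these two families is a minimal cover. Theorem \ref{realization} gives minimal spanning sets of sizes $n+2$ and $kn+1$, and their ratio tends to $k$.

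This proves the formula and (i)$\iff$(ii). Theorem \ref{blocks} gives (i)$\Rightarrow$(iii). Under (iii), a minimal spanning set consists of one object from each block, which gives (ii).
\end{proof}

The bound is not limited to subcontexts.

\begin{cor} \label{global}
Let $\phi$ and $\psi$ be finite $\CQ$-matrices with $\CM\phi\cong\CM\psi$. A minimal reduct of $\phi$ has at most $\br(\CQ)$ times as many objects as $\psi$. So if $\br(\CQ)=1$, it has the fewest objects among all contexts with the same $\CQ$-category of concepts.
\end{cor}

\begin{proof}
The rows of $\psi$ generate $\CM\psi$ under tensors and joins. The isomorphism carries them to combinations of rows of $\phi$ that generate $\CM\phi$. Append these to $\phi$ as new rows. They form a spanning set of the enlarged matrix, and a minimal spanning set of $\phi$ remains a minimal spanning set. Now apply \eqref{steinitz}.
\end{proof}

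Call two rows \emph{proportional} if each is obtained from the other by an operation $-\lda q$. Over an integral quantale these operations are inflationary, so proportional rows are equal.

\begin{thm} \label{unique}
The following statements are equivalent:
\begin{itemize}
\item[\rm (i)] $\CQ$ satisfies the Nakayama condition.
\item[\rm (ii)] Between any two minimal spanning sets of a finite $\CQ$-matrix there is a bijection that matches proportional rows.
\end{itemize}
\end{thm}

\begin{proof}
(i)$\Rightarrow$(ii): Here $\br(\CQ)=1$, so minimal spanning sets choose one object from each block. It suffices to show that objects $x,y$ in a common block $E$ have proportional rows.

Apply Lemma \ref{local} with $Y=A\setminus E$ and $N=P_x$. It shows that $H(x,y)\circ H(y,x)$ is faithful on a gap of $H(y,y)$, so it equals $H(y,y)$. Therefore
$$\phi(y,-)=(\phi(y,-)\lda H(y,x))\lda H(x,y)\geq\phi(x,-)\lda H(x,y)\geq\phi(y,-),$$
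and equality holds throughout. The same argument applies with $x$ and $y$ exchanged.

(ii)$\Rightarrow$(i): Suppose that an ideal $a<m$ is faithful on a gap $u<v$ of $m$. Consider the matrix with the four rows
$$x=(m,u,a),\qquad x'=(m,u,m),\qquad w=(m,v,a),\qquad w'=(m,v,m).$$
Then $x=x'\wedge w$ and $x'=(x\lda a)\wedge w'$, so both $\{x,w,w'\}$ and $\{x',w,w'\}$ span. When one row is written as a combination of others, the first column forces all coefficients to lie below $m$. The second column then shows that $x$ is not a combination of $w$ and $w'$, and the third shows that $x$ is not of the form $x'\lda q$.

Hence a minimal spanning subset of $\{x,w,w'\}$ contains $x$, while a minimal spanning subset of $\{x',w,w'\}$ contains no row proportional to $x$.
\end{proof}

By Example \ref{chains}, minimal reducts have equal size for every continuous t-norm, but they are always unique only in the {\L}ukasiewicz case.

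\section{The complexity of reduction}

\subsection{Computing the blocks}

By Lemma \ref{dense}(2), testing whether a set spans takes polynomially many operations of $\CQ$: compositions, implications, binary joins and meets, and comparisons. So deleting redundant objects one at a time produces a minimal spanning set efficiently. To find a smallest one we need the blocks.

\begin{prop} \label{listing}
Suppose there is an integer $\beta$ such that every finite join of parallel arrows of $\CQ$ is the join of at most $\beta$ of its terms. Then the blocks of a finite $\CQ$-matrix can be listed in polynomially many steps, counting each operation of $\CQ$ as one step.
\end{prop}

\begin{proof}
For $y\in A$ and $Z\subseteq A$ with $\#Z\leq\beta$, put
$$E(y,Z)=\{x\in A\mid P_x(y,y)\nleq P_Z(y,y)\}.$$
We claim that every block $E$ has this form. Take $y\in E$, put $Y=A\setminus E$, and choose $Z\subseteq Y$ with $\#Z\leq\beta$ and $P_Z(y,y)=P_Y(y,y)$. No element of $Y$ lies in $E(y,Z)$. If $x\in E$, then $P_Y\vee P_x$ is dense. By Lemma \ref{local}, $P_x(y,y)$ is then faithful on a gap killed by $P_Z(y,y)$, so $x\in E(y,Z)$. This proves the claim.

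There are polynomially many sets $E(y,Z)$. Keep those whose complement does not span. Every block is kept, and every set that is kept contains a block. So the blocks are the minimal sets among those kept.
\end{proof}

\subsection{The dichotomy theorem}

\begin{thm} \label{dichotomy}
Let $\CQ$ be a fixed finite quantaloid, and take finite $\CQ$-distributors as input.
\begin{itemize}
\item[\rm (1)] If $\br(\CQ)=1$, then every minimal reduct is smallest. One can be found, and the smallest spanning sets can be counted, in polynomial time.
\item[\rm (2)] If $\br(\CQ)=2$, then a smallest reduct can be found in polynomial time, but counting the smallest spanning sets is $\#$P-hard.
\item[\rm (3)] If $\br(\CQ)\geq3$, then it is NP-complete to decide, given $\phi$ and an integer $r$, whether $\phi$ has a reduct with at most $r$ objects.
\end{itemize}
\end{thm}

\begin{proof}
Since $\br(\CQ)=\br(\CQ^{\op})$, Theorem \ref{STZreduct} allows us to treat objects only. Proposition \ref{listing} applies because $\CQ$ is finite.

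(1) The blocks are disjoint, and the minimal spanning sets choose one object from each. Their number is the product of the sizes of the blocks.

(2) Form a multigraph whose vertices are the $n$ blocks, with one edge for each object that lies in two blocks. Compute a maximum matching, of size $\nu$, in polynomial time \cite{Edm}. Adding one object from each unmatched block gives a spanning set with at most $n-\nu$ elements.

This is optimal. Go through the elements of any spanning set $Y$ in some order. By Theorem \ref{blocks}, each meets at most two blocks not met before, and those that meet two new blocks form a matching. Hence $n\leq\#Y+\nu$.

For the counting problem, take a bipartite graph without isolated vertices and with $p$ vertices on each side. Theorem \ref{realization} gives a matrix whose spanning sets have at least $p+1$ elements, and those with exactly $p+1$ elements correspond to the perfect matchings. We have just seen how to decide whether this size is attained. Counting perfect matchings in bipartite graphs is $\#$P-hard \cite{Val}.

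(3) The problem is in NP because spanning can be tested in polynomial time. In three-dimensional matching one is given $T\subseteq V_1\times V_2\times V_3$ with $\#V_i=p$, and asks whether $p$ tuples of $T$ cover all vertices. This problem is NP-complete \cite{Karp}, and we may assume that every vertex occurs in $T$. The answer is positive exactly when the matrix of Theorem \ref{realization} has a spanning set with at most $p+1$ elements.
\end{proof}

\begin{rem}
The algorithm in (2) uses only Theorem \ref{blocks} and Proposition \ref{listing}. So it finds smallest reducts, with polynomially many arithmetic operations of $\CQ$, over every quantale of interval-valued truth degrees (Example \ref{intervals}). The hardness proofs apply to infinite $\CQ$ as well, since they use a fixed finite set of entries.
\end{rem}

\subsection{Row spaces over idempotent semirings}

Finite quantales are the same as finite unital semirings with idempotent addition and absorbing zero. Given a finite family of vectors $r_x\in\CQ^n$, call a subfamily $Y$ \emph{generating} if every $r_x$ has the form $\bv_{y\in Y}q_y\circ r_y$. This is the notion of reduction that belongs to the Kan adjunctions of \cite{SZ}, in place of the Isbell adjunctions.

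\begin{cor} \label{rowspaces}
Let $\CQ$ be a finite quantale. The supremum of the ratios between the sizes of two nonempty minimal generating subfamilies of a common family is $\br(\CQ)$. A smallest generating subfamily can be found in polynomial time if $\br(\CQ)\leq2$, and finding one is NP-hard otherwise.
\end{cor}

\begin{proof}
The map $r\mapsto(u\lda r(j))_{j\leq n,\,u\in\CQ}$ is injective. It turns joins into meets and $q\circ-$ into $-\lda q$. So generating subfamilies are the spanning sets of a matrix of polynomial size, and the upper bounds follow.

For the lower bounds it suffices to prove the analogue of Theorem \ref{realization}. Take idempotent ideals $a_1,\dots,a_k$ of a monad $m$ satisfying \eqref{indep}. Read the rows of \eqref{table} as vectors, now with
$$u_i=a_i\qquad\text{and}\qquad v_i=\Big(\bv_{l\neq i}a_l\Big)\circ a_i<u_i.$$
We have $a_i\circ u_i=u_i$, $m\circ v_i=v_i$, and $a_l\circ u_i\leq v_i$ for $l\neq i$. With $y^l$ as in Step 1, these relations give $r_x=r_w\vee\bv_l a_l\circ r_{y^l}$. In Step 2, column $c$ forces $q_y\leq m$, so an uncovered column $s\in V_i$ stays below $v_i$. In Step 3, column $x_1$ gives $q_x\circ u_1\leq v_1$, and column $d$ then gives the contradiction $u_1\leq v_1$.
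\end{proof}

\section{Chu connections and standard contexts}

We recall from \cite{STZ} that a \emph{Chu connection} from $\phi:A\oto B$ to $\psi:A'\oto B'$ is a pair of matrices $(\zeta:A\oto A',\ \eta:B\oto B')$ with
$$\phi\lda\zeta=\eta\rda\psi.$$
This common value is its \emph{back diagonal}. Chu connections form a quantaloid under componentwise composition and order. Having the same back diagonal is a congruence $\sim$, with quotient $\BB(\QMat)$. In particular, $(\zeta,\eta):\phi\to\phi$ represents the identity if and only if $\phi\lda\zeta=\phi$, or equivalently $\eta\rda\phi=\phi$.

By \cite[Theorem 3.4.4]{STZ}, $\CM$ induces a dual equivalence between $\BB(\QMat)$ and the quantaloid of skeletal complete $\CQ$-categories and left adjoint $\CQ$-functors. Consequently $\CM\phi\cong\CM\psi$ if and only if $\phi\cong\psi$ in $\BB(\QMat)$.

\subsection{Standard contexts}

In this subsection $\CQ$ has finite hom-sets, and composition is written as juxtaposition. The \emph{idempotent completion} of $\QMat$ has as objects the pairs $(A,e)$ with $e:A\oto A$ and $ee=e$; these are the regular semicategories of \cite{Stu2}. An arrow $(A,e)\to(A',e')$ is a matrix $z$ with $e'ze=z$, and the identity on $(A,e)$ is $e$.

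Let $\phi:A\oto B$ be finite. The monad $H=\phi\rda\phi$ has only finitely many ideals. By Lemma \ref{dense}(1) it has a least dense ideal $e_{\phi}$, which is idempotent. Dually, the monad $\phi\lda\phi$ has a least ideal $f_{\phi}$ with $f_{\phi}\rda\phi=\phi$, and it is idempotent too.

\begin{defn}
The \emph{standard context} of $\phi$ is the arrow
$$\CS\phi=f_{\phi}\,\phi\,e_{\phi}:(A,e_{\phi})\to(B,f_{\phi}).$$
\end{defn}

For $\CQ={\bf 2}$, the ideal $e_{\phi}$ is the trace ideal of the set of irreducible objects. So $\CS\phi$ is isomorphic to the classical standard context, with its objects and properties carrying the order of the concept lattice.

\begin{thm} \label{standard}
For finite $\CQ$-matrices $\phi:A\oto B$ and $\psi:A'\oto B'$, the following statements are equivalent:
\begin{itemize}
\item[\rm (i)] $\CM\phi\cong\CM\psi$.
\item[\rm (ii)] There are invertible arrows $z:(A,e_{\phi})\to(A',e_{\psi})$ and $h:(B,f_{\phi})\to(B',f_{\psi})$ with $(\CS\psi)z=h(\CS\phi)$.
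\end{itemize}
\end{thm}

\begin{proof}
(i)$\Rightarrow$(ii): Choose Chu connections $(\zeta,\eta):\phi\to\psi$ and $(\zeta',\eta'):\psi\to\phi$ that are mutually inverse in $\BB(\QMat)$. Put
$$z=e_{\psi}\zeta e_{\phi},\qquad z'=e_{\phi}\zeta'e_{\psi},\qquad h=f_{\psi}\eta f_{\phi},\qquad h'=f_{\phi}\eta'f_{\psi}.$$
For $G=\zeta'e_{\psi}\zeta$ we have
\begin{align*}
\phi\lda G&=((\eta\rda\psi)\lda e_{\psi})\lda\zeta'&&((\zeta,\eta)\ \text{is a Chu connection})\\
&=(\eta\rda\psi)\lda\zeta'&&(e_{\psi}\ \text{is dense})\\
&=\phi\lda(\zeta'\zeta)=\phi.
\end{align*}
Thus $G\leq H$, and $HGH$ is a dense ideal, so $e_{\phi}\leq HGH\leq H$. Composing with $e_{\phi}$ on both sides gives $z'z=e_{\phi}Ge_{\phi}=e_{\phi}$. By symmetry $zz'=e_{\psi}$. Dually, $h'$ is inverse to $h$.

The equation $\phi=(\eta\rda\psi)\lda\zeta'$ also gives $\eta\phi\zeta'\leq\psi$. Since $\CS\phi\leq\phi$, it follows that $h(\CS\phi)z'\leq\CS\psi$. Symmetrically $h'(\CS\psi)z\leq\CS\phi$, whence $\CS\psi\leq h(\CS\phi)z'$. So $\CS\psi=h(\CS\phi)z'$, which proves (ii).

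(ii)$\Rightarrow$(i): Let $z'$ and $h'$ be the inverses of $z$ and $h$. Since $f_{\phi}\rda(\phi\lda e_{\phi})=\phi$, every matrix $\xi:A\oto B$ satisfies
$$\xi\leq\phi\iff f_{\phi}\xi e_{\phi}\leq\phi\iff f_{\phi}\xi e_{\phi}\leq\CS\phi,$$
and likewise for $\psi$. Hence, for every $\theta:A'\oto B$,
$$\theta z\leq\phi\iff f_{\phi}\theta z\leq\CS\phi\iff h\theta e_{\psi}\leq\CS\psi\iff h\theta\leq\psi,$$
where the middle step composes with the invertible arrows $h$ and $z'$. So $(z,h):\phi\to\psi$ is a Chu connection, and by symmetry so is $(z',h'):\psi\to\phi$. Their composites $(e_{\phi},f_{\phi})$ and $(e_{\psi},f_{\psi})$ represent identities. Therefore $\phi\cong\psi$ in $\BB(\QMat)$.
\end{proof}

In particular, all reducts of $\phi$ have the same standard context up to isomorphism, however much their sizes differ.

\subsection{Reducts and implications of Chu connections}

Now let $\CQ$ be arbitrary again, and let $\phi:A\oto B$ be any $\CQ$-matrix. Fix $A'\subseteq A$ and $B'\subseteq B$, and write $\phi'=\phi_{A',B'}$. Let $I^{\nat}:A\oto A'$ and $J_{\nat}:B'\oto B$ be the corresponding restrictions of the identity matrices. There are Chu connections
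\begin{align*}
(1_A,J_{\nat})&:\phi_{A,B'}\to\phi,&(I^{\nat},1_{B'})&:\phi_{A,B'}\to\phi',\\
(1_{A'},J_{\nat})&:\phi'\to\phi_{A',B},&(I^{\nat},1_B)&:\phi\to\phi_{A',B}.
\end{align*}
Question 4.2.9 of \cite{STZ} asks whether reducts can be characterized by the four implications that these determine in the quantaloid of Chu connections. Two of them suffice:
$$\rho=(I^{\nat},1_B)\rda(1_{A'},J_{\nat}):\phi'\to\phi,\qquad\sigma=(I^{\nat},1_{B'})\lda(1_A,J_{\nat}):\phi\to\phi'.$$
Explicitly, $\rho=(\zeta_0,\eta_0)$ is the largest Chu connection with $I^{\nat}\circ\zeta_0\leq1_{A'}$ and $\eta_0\leq J_{\nat}$. Likewise, $\sigma=(\zeta_1,\eta_1)$ is the largest with $\zeta_1\leq I^{\nat}$ and $\eta_1\circ J_{\nat}\leq1_{B'}$.

\begin{thm} \label{answer}
The following statements are equivalent:
\begin{itemize}
\item[\rm (i)] $\phi'$ is a reduct of $\phi$.
\item[\rm (ii)] $\rho$ and $\sigma$ are mutually inverse in $\BB(\QMat)$.
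\item[\rm (iii)] $\rho\circ\sigma$ represents the identity of $\phi$ in $\BB(\QMat)$.
\end{itemize}
\end{thm}

\begin{proof}
(i)$\Rightarrow$(ii): Define $\zeta:A'\oto A$ by
$$\zeta(x',x)=\begin{cases}1_{A'}(x',x),&\text{if}\ x\in A',\\ (\phi\rda\phi)(x',x),&\text{if}\ x\notin A'.\end{cases}$$
Then $I^{\nat}\circ\zeta=1_{A'}$, and $\phi_{A',B}\lda\zeta=\phi$ because $A'$ spans. Restricting to the columns in $B'$ gives $\phi'\lda\zeta=J_{\nat}\rda\phi$. So $(\zeta,J_{\nat})$ is a Chu connection, and it lies below $\rho$. It follows that
$$\eta_0=J_{\nat},\qquad I^{\nat}\circ\zeta_0=1_{A'},\qquad\rho\sim(\zeta,J_{\nat}).$$
Dually, $\zeta_1=I^{\nat}$ because $B'$ spans.

The first component of $\sigma\circ\rho$ is therefore $1_{A'}$, so $\sigma\circ\rho$ represents the identity. Furthermore $\rho\circ\sigma\sim(\zeta,J_{\nat})\circ\sigma$, and the back diagonal of the latter is
$$\phi\lda(\zeta\circ I^{\nat})=\phi_{A',B}\lda\zeta=\phi.$$

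(ii)$\Rightarrow$(iii): Trivial.

(iii)$\Rightarrow$(i): Since $\zeta_1\leq I^{\nat}$, we have $(\zeta_0\circ\zeta_1)(x,-)=\bot$ for all $x\notin A'$. So the equation $\phi=\phi\lda(\zeta_0\circ\zeta_1)$ writes every row as a combination of the rows in $A'$. Dually, $\eta_0\leq J_{\nat}$ and $\phi=(\eta_0\circ\eta_1)\rda\phi$ show that $B'$ spans. Now apply Theorem \ref{STZreduct}.
\end{proof}

A $\CQ$-distributor has the same reducts as its underlying matrix, so the theorem characterizes the reducts of all $\CQ$-distributors. The categorical structure must be forgotten before the implications are formed, as the next example shows.

\begin{exmp}
Let $\CQ={\bf 2}$, let $B'=B=\{1,2,3\}$ be discrete, and let the objects $p,q,r,s$ have the rows $\{1,3\}$, $\{2,3\}$, $\{3\}$ and $\varnothing$. This is a distributor for the order on $A$ whose only strict inequality is $r<s$. The set $A'=\{p,q,s\}$ spans.

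Form $\rho$ and $\sigma$ among distributors, with $I^{\nat}$ the cograph of the ordered inclusion. The condition $I^{\nat}\circ\zeta_0\leq1_{A'}$ then confines both $\zeta_0(-,r)$ and $\zeta_0(-,s)$ to $\{s\}$. So in $(\phi\lda\zeta_1)\lda\zeta_0$, each of the rows of $r$ and $s$ is either $B$ or $(\phi\lda\zeta_1)(s,-)$. They cannot be $\{3\}$ and $\varnothing$, and (iii) fails.
\end{exmp}

Theorem \ref{dichotomy} concerns subcontexts. If new rows may be introduced, Corollary \ref{global} still solves the minimization problem in breadth one, but in higher breadth it gives only an approximation. We leave the following open.

\begin{ques}
For which finite quantaloids $\CQ$ can one find in polynomial time, given $\phi$, a $\CQ$-matrix $\psi$ with $\CM\psi\cong\CM\phi$ and as few objects as possible?
\end{ques}

\end{document}
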